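\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\odd}{odd}
\newcommand\Nat{\mathbf{N}}
\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Two colours suffice for some bounded versions of\\ Hindman's sum-product counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether every $2$-colouring of the positive integers admits an infinite set whose sums and products all have one colour. In 1980 Hindman gave two counterexamples. One uses two colours and involves products of unbounded length. The other involves only pairwise sums and products, but uses seven colours. We show that two colours and bounded length can be had together: there is a $2$-colouring for which no infinite set has its pairwise sums, pairwise products and triple products in one colour class. We also show that the product lengths $2$ and $3$ can be replaced by any two distinct lengths greater than one that have the same $2$-adic valuation, such as $3$ and $5$. The colourings combine $2$-adic information with functions that are almost unaffected by adding a fixed number, but change sign under multiplication by certain fixed numbers.
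\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Let $\Nat$ be the set of positive integers. For $X\subseteq\Nat$, let $\FS(X)$ and $\FP(X)$ consist of the sums and of the products of the non-empty finite subsets of $X$. By Hindman's Theorem~\cite{Hin74}, each finite colouring of $\Nat$ is constant on $\FS(X)$ for some infinite $X$. Restricting attention to powers of $2$ gives the same conclusion for $\FP(X)$. A superscript $=n$ or $\leq n$ will indicate that only subsets with exactly $n$, or at most $n$, elements are used.

Erd\H{o}s~\cite{Erd77} asked whether, for two colours, one infinite set can serve for both operations. He also raised the weaker problem in which only pairwise sums and products are considered. Hindman~\cite{Hin80} responded with two examples. The first is a $2$-colouring for which no infinite $X$ makes $\FS^{\leq 2}(X)\cup\FP(X)$ monochromatic. The second is a $7$-colouring for which no infinite $X$ makes $\FS^{\leq 2}(X)\cup\FP^{\leq 2}(X)$ monochromatic. He later found a finite colouring that excludes $\FS^{=2}(X)\cup\FP^{=2}(X)$, so that nothing is asked of the colour of $X$ itself~\cite{Hin84}. Short proofs of this last result are due to Hindman, Ivan and Leader~\cite{HIL23} and to Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta~\cite{DLMMR}. These results leave the following problem, for which we know of no answer in the literature.
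\begin{quote}
{\em The bounded two-colour problem}. Is it true that for every $n$ and every $2$-colouring of $\Nat$ there is an infinite $X$ such that $\FS^{\leq n}(X)\cup\FP^{\leq n}(X)$ is monochromatic?
\end{quote}

A counterexample with many colours does not decide a problem of this kind. For instance, there is a $3$-colouring of $\Nat$ with no infinite monochromatic set of the form $X+X$~\cite{Hin79}, whereas Huang, Lian, Shao, Xiao, Xu and Zhang~\cite{HLSXXZ} have recently answered a question of Owings by showing that every $2$-colouring has such a set. Moreover, several weakenings of the sum-product statement hold for any number of colours. Moreira~\cite{Mor17} found monochromatic sets $\{x,x+y,xy\}$. A proof that $\FS(X)\cup\FP(X)$ can be made monochromatic for arbitrarily large finite $X$ has been announced in~\cite{Ope26}. Zhang and Zhuge~\cite{ZZ26} have obtained two infinite sets $A,B$ with $(A+B)\cup AB$ monochromatic.

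Our main result (Theorem~\ref{thm:main}) is that the bounded two-colour problem has a negative answer, and that $n=3$ is a witness. More precisely, there is a $2$-colouring of $\Nat$ for which no infinite $X$ makes
\[
\FS^{=2}(X)\cup\FP^{=2}(X)\cup\FP^{=3}(X)
\]
monochromatic. This strengthens Hindman's two-colour example in two ways: products of more than three terms are not needed, and neither are the elements of $X$. The triple products are used in our proof, and we do not decide the two-colour question for pairwise sums and products alone.

Let us describe the construction. Write $a(n)$ for the exponent of $2$ in $n$. As in~\cite{HIL23}, we look at the lowest binary digits of $a(n)$. If $a(x)$ tends to a non-zero $2$-adic limit along $X$, then a single such digit distinguishes pairwise products from triple products. If $a(x)$ is unbounded and tends $2$-adically to $0$, the low digits of $a(x+y)$ and $a(xy)$ agree when $y$ is much later than $x$. For this case we construct real functions $f_k$ such that, if $a(x)$ is an odd multiple of $2^k$ and $y$ is large, then
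\[
f_k(x+y)\approx f_k(y)\qquad\mbox{and}\qquad f_k(xy)\approx -f_k(y).
\]
They are made from characters $n\mapsto n^{it}$, with $t$ chosen anew at each scale by Kronecker's theorem. This device was used by Matom\"aki, Radziwi{\l}{\l} and Tao~\cite[Appendix B]{MRT15} in their counterexample to Elliott's conjecture.

With only two colours the two tests must be merged into one bit, and then they can cancel each other. The danger arises when $f_k(y)$ tends to $0$, so that the sign of $f_k$ is decided by error terms. We deal with it by comparing $f_k(n)$ with a small threshold that depends on the $2$-adic digits of $n$. Ties are then broken by the {\em earliest} term of the sum or product, whose effect remains fixed while the errors tend to $0$.

Section~\ref{sec:regular} contains the $2$-adic preliminaries and the lemma on thresholds. The functions $f_k$ are constructed in Section~\ref{sec:slow}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:other} applies the same tools to other product lengths. Section~\ref{sec:conclusion} compares the results with the earlier ones and states two questions.

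\section{Regular sequences and thresholds}\label{sec:regular}

Let $\Z_2$ be the ring of $2$-adic integers and let $v$ be the $2$-adic valuation. For non-zero $z\in\Z_2$ put $\odd(z)=z/2^{v(z)}$, and
\[
\eps(z):=\begin{cases}0&\mbox{if }\odd(z)\equiv 1 \pmod 4,\\ 1&\mbox{if }\odd(z)\equiv 3\pmod 4.\end{cases}
\]
Then $\eps(2z)=\eps(z)\neq\eps(3z)$. If $z'\equiv z\pmod{2^{v(z)+2}}$, then $v(z')=v(z)$ and $\eps(z')=\eps(z)$. For a number $n\in\Nat$ that is to be coloured we keep writing $a(n)$ for $v(n)$.

Each unit $w$ of $\Z_2$ can be written uniquely as $\pm 5^{\lambda(w)}$ with $\lambda(w)\in\Z_2$. The map $\lambda$ is a continuous homomorphism with kernel $\{\pm1\}$. Since $v(5^{\mu}-1)=v(\mu)+2$, we have
\begin{equation}\label{eq:log}
v(\lambda(w)-\lambda(w'))=v(w-w')-2\qquad\mbox{for units } w\equiv w'\pmod 4 .
\end{equation}
For $n\in\Nat$ we set $\lambda(n):=\lambda(\odd(n))$. Thus both $a$ and $\lambda$ turn products into sums.

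\begin{definition}[Regular sequence]\label{def:regular}
An increasing sequence $(x_j)$ in $\Nat$ is {\em regular}, with limits $\alpha,\omega\in\Z_2$, if the following hold.
\begin{enumerate}
\item The numbers $a(x_j)$ are congruent modulo $24$ and converge to $\alpha$ in $\Z_2$. If $\alpha\neq0$, they are all congruent to $\alpha$ modulo $2^{v(\alpha)+3}$.
\item The numbers $\odd(x_j)$ are congruent modulo $8$ and converge to $\omega$ in $\Z_2$.
\item Either $a(x_j)=\alpha$ for all $j$, or $0<a(x_1)<a(x_2)<\cdots$.
\end{enumerate}
We call the sequence {\em flat} in the first case of the last item, and {\em steep} in the second.
\end{definition}

By compactness of $\Z_2$, every infinite subset of $\Nat$ contains a regular sequence. Subsequences of regular sequences are regular. For terms $x<y$ of a regular sequence,
\begin{equation}\label{eq:sum}
a(x+y)=\begin{cases}\alpha+1&\mbox{if the sequence is flat},\\ a(x)&\mbox{if it is steep}.\end{cases}
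\end{equation}
If $\alpha\neq 0$ and $P$ is a product of $\ell\in\{1,2,3\}$ terms, then by the first item
\begin{equation}\label{eq:prod}
v(a(P))=v(\ell\alpha)\qquad\mbox{and}\qquad\eps(a(P))=\eps(\ell\alpha).
\end{equation}

The ratio $\lambda(n)/a(n)$ will be used to break ties. The next lemma identifies the sequences on which it gives no information.

\begin{lemma}\label{lem:powers}
If $Y\subseteq\Nat$ is a set of even numbers on which $\lambda(y)/a(y)$ is constant, then all members of $Y$ are powers of one integer.
\end{lemma}

\begin{proof}
For $x,y\in Y$, the positive integers $x^{a(y)}$ and $y^{a(x)}$ have the same value of $a$ and the same value of $\lambda$, so they are equal. Hence the exponent vectors of the prime factorizations of the members of $Y$ are proportional. They are therefore positive integer multiples of one primitive vector.
\end{proof}

Define a continuous map $\varphi:\Z_2\to[0,1/2]$ by
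\[
\varphi\Big(\sum_{i\geq0}d_i2^i\Big):=\sum_{i\geq 0}d_i3^{-i-1}\qquad(d_i\in\{0,1\}).
\]

\begin{definition}[Threshold function]
For $k\geq1$, $s\in\R$ and $\rho\in\Z_2$, let $T_k(s,\rho)=1$ if $s+4^{-k}\varphi(\rho)>0$, and let $T_k(s,\rho)=0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:threshold}
Let $k\geq 1$ and $s\in\R$.
\begin{enumerate}
\item[(i)] If $|s|>4^{-k}$, then $T_k$ is constant on a neighbourhood of $\{s\}\times\Z_2$, with value $1$ if $s>0$ and $0$ if $s<0$.
\item[(ii)] Let $\rho_0\in\Z_2$. For every sufficiently large integer $d$, the function $T_k$ is constant on a neighbourhood of $\{s\}\times\{\rho: v(\rho-\rho_0)=d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $0\leq\varphi\leq1/2$. If $s+4^{-k}\varphi(\rho_0)\neq0$, part (ii) follows by continuity. Otherwise $s+4^{-k}\varphi(\rho)=4^{-k}(\varphi(\rho)-\varphi(\rho_0))$. When $v(\rho-\rho_0)=d$, the first digit at which $\rho$ and $\rho_0$ differ is the $d$-th. Hence $|\varphi(\rho)-\varphi(\rho_0)|\geq 3^{-d-1}/2$, and the sign of this difference depends only on the $d$-th digit of $\rho_0$. Continuity again gives (ii).
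\end{proof}

\section{Slowly varying functions that detect multiplication}\label{sec:slow}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:slow}
There are functions $f_k:\Nat\to[-1,1]$, for $k\geq1$, with the following properties.
\begin{enumerate}
\item[(a)] Let $m,m'\in\Nat$ satisfy $a(m)-a(m')=2^kq$ with $q\in\Z$, and let $x\geq0$ be an integer. Then
\[
f_k(m(n+x))-(-1)^qf_k(m'n)\to0\qquad\mbox{as }n\to\infty.
\]
\item[(b)] If $n_j\to\infty$ and $s_k=\lim_jf_k(n_j)$ exists for every $k$, then $|s_k|>4^{-k}$ for all but at most three values of $k$.
\item[(c)] If $n_j\to\infty$, all $n_j$ are powers of one integer, and $v(a(n_j))=k$ for all $j$, then $f_k(n_j)\to-1$.
\end{enumerate}
\end{proposition}

For (c) we need a quantitative form of Kronecker's approximation theorem. We derive it by the classical averaging argument (see~\cite{GM16} for results of this type) from the following case of Baker's theorem~\cite[Theorem 3.1]{Bak75}. For distinct primes $p_1,\dots,p_d$ there is a constant $C$ such that
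\begin{equation}\label{eq:baker}
|b_1\log p_1+\dots+b_d\log p_d|>M^{-C}
\end{equation}
whenever $M\geq2$ and $b_1,\dots,b_d$ are integers of absolute value at most $M$, not all zero. Below, $\|\theta\|$ is the distance from $\theta\in\R$ to the nearest integer.

\begin{lemma}\label{lem:kronecker}
Fix distinct primes $p_1,\dots,p_d$ and reals $\beta_1,\dots,\beta_d$. For every sufficiently large integer $i$ there is $t\in[0,\exp(i^2)]$ such that $\|t\log p_j-\beta_j\|\leq4^{-i}$ for all $j\leq d$.
\end{lemma}

\begin{proof}
Put $M=64^i$, $L=\exp(i^2)$ and
\[
Q(t):=\prod_{j=1}^d\cos^{2M}\big(\pi(t\log p_j-\beta_j)\big).
\]
The function $\cos^{2M}(\pi\theta)$ is a trigonometric polynomial of period $1$ and degree $M$. Its coefficients are non-negative and add up to $1$, and its constant coefficient is at least $1/(2M+1)$. Expanding the product and applying~\eqref{eq:baker} to each non-constant term, we get
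\[
\frac1L\int_0^LQ(t)\,dt\geq(2M+1)^{-d}-\frac{M^C}{\pi L}\geq\frac12(2M+1)^{-d}
\]
for large $i$. On the other hand $\cos^2(\pi\theta)\leq1-4\|\theta\|^2$. So if no $t\in[0,L]$ were as required, then $Q\leq\exp(-4M\cdot16^{-i})=\exp(-4^{i+1})$ on $[0,L]$. For large $i$ the two bounds are incompatible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
For $i\geq 1$, let $K_i$ be the largest integer $K\geq0$ such that $2^K\leq i$ and some $t\in[0,\exp(i^2)]$ satisfies
\[
\big\|t\log p-a(p)/2^{K}\big\|\leq4^{-i}\qquad\mbox{for all primes }p\leq K.
\]
Let $t_i$ be such a $t$ for $K=K_i$. By Lemma~\ref{lem:kronecker}, $K_i\to\infty$. Put
\[
\tau_{i,k}:=2^{K_i-k-1}t_i,\qquad g_{i,k}(u):=\cos(2\pi\tau_{i,k}u).
\]
If $k<K_i$, then $2^{K_i-k-1}$ is an integer not exceeding $i$. If in addition all prime factors of $m$ are at most $K_i$, summing over these factors with multiplicity gives
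\begin{equation}\label{eq:phase}
\big\|\tau_{i,k}\log m-a(m)/2^{k+1}\big\|\leq i\,4^{-i}\log_2m.
\end{equation}

We pass from $g_{i,k}$ to $g_{i+1,k}$ gradually, and at a different place for each $k$. Let $h_k:[0,1]\to[0,1]$ be equal to $0$ on $[0,2^{-k-1}]$, equal to $1$ on $[2^{-k},1]$, and linear in between. For $u\geq2$, write $u=2^i(1+\sigma)$ with $i\in\Nat$ and $0\leq\sigma<1$, and set
\[
F_k(u):=(1-h_k(\sigma))\,g_{i,k}(u)+h_k(\sigma)\,g_{i+1,k}(u).
\]
Define $f_k(n):=F_k(\log n)$ for $n\geq8$, and $f_k(n):=0$ for $n<8$. Note that $F_k=\sum_iw_{i,k}\,g_{i,k}$, where the weights $w_{i,k}$ are non-negative, continuous and piecewise linear, and add up to $1$. The weight $w_{i,k}$ vanishes outside $[2^{i-1},2^{i+1}]$, and its slope at $u$ is at most $2^{k+2}/u$ in absolute value.

\medskip
(a) Let $u=\log(m(n+x))$ and $u'=\log(m'n)$. Then
\[
u-u'=\log m-\log m'+\log(1+x/n)
\]
is bounded. So for large $n$ at most three indices $i$ have non-zero weight at $u$ or at $u'$, and $w_{i,k}(u)-w_{i,k}(u')\to0$ uniformly in $i$. These indices tend to infinity and are $O(\log\log n)$, whence
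\[
0\leq\tau_{i,k}\log(1+x/n)\leq i\exp(i^2)\,x/n\to0.
\]
Together with~\eqref{eq:phase} for $m$ and $m'$, this gives $\|\tau_{i,k}(u-u')-q/2\|\to0$. Therefore $g_{i,k}(u)-(-1)^qg_{i,k}(u')\to0$ for these indices, and (a) follows.

\medskip
(b) Write $\log n_j=2^{i_j}(1+\sigma_j)$. After passing to a subsequence we may assume that $\sigma_j\to\sigma\in[0,1]$ and that, for every $k$, the limits
\[
A_k=\lim_jg_{i_j,k}(\log n_j),\qquad B_k=\lim_jg_{i_j+1,k}(\log n_j)
\]
exist. Then $s_k=(1-h_k(\sigma))A_k+h_k(\sigma)B_k$. At most one $k$ has $0<h_k(\sigma)<1$, and for every other $k$ we have $s_k\in\{A_k,B_k\}$.

Since $\tau_{i,k-1}=2\tau_{i,k}$, we have $A_{k-1}=2A_k^2-1$ for $k\geq2$. Suppose that $|A_k|\leq4^{-k}$ and write $A_k=\cos\theta$. For $1\leq d<k$ we then have $A_{k-d}=\cos(2^d\theta)$ and
\[
|\sin(2^d\theta)|\leq2^d|\cos\theta|\leq1/2,
\]
so $|A_{k-d}|>1/4\geq4^{-(k-d)}$. Thus $|A_k|\leq4^{-k}$ holds for at most one $k$. The same is true of $B_k$, which proves (b).

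\medskip
(c) If $w_{i,k}(\log n_j)\neq0$, then $\log_2n_j\leq2^{i+2}$. The prime factors of $n_j$ are bounded, so for large $j$ we can apply~\eqref{eq:phase} with $m=n_j$. As $a(n_j)$ is an odd multiple of $2^k$, we obtain $\|\tau_{i,k}\log n_j-1/2\|\leq4i\,2^{-i}$. Hence $g_{i,k}(\log n_j)\to-1$ for the indices of non-zero weight, and (c) follows.
\end{proof}

\section{Pairwise sums vs.\ products of two and three terms}\label{sec:main}

We now define the colouring. For an even $b\in\Nat$, $\mu\in\Z_2$ and $n\in\Nat$, put
\[
D(b,\mu,n):=\eps(b)+T_k\big(f_k(n),\,\mu/\odd(b)\big)\ \bmod 2,\qquad\mbox{where }k=v(b).
\]

\begin{definition}[The colouring $c$]
Let $n\in\Nat$ and $a=a(n)$. The colour $c(n)\in\{0,1\}$ is given by the following mutually exclusive rules.
\begin{enumerate}
\item[(C1)] If $a=0$, or $a\equiv5\pmod{12}$, or $a\equiv16\pmod{24}$, then $c(n)=1$.
\item[(C2)] If $a\equiv8\pmod{24}$, then $c(n)=0$.
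\item[(C3)] If $a>0$ and $a\equiv0\pmod{24}$, then $c(n)=D(a,\lambda(n),n)$.
\item[(C4)] If $a>1$ and $a\equiv1\pmod{12}$, then $c(n)=1-D(2a-2,\,2\lambda(n),\,2^{a-1}n)$.
\item[(C5)] In all other cases $c(n)=\eps(a)$.
\end{enumerate}
\end{definition}

Rule (C3) merges the two tests described in the introduction. Rule (C4) treats $n$ as the sum of two terms of a flat sequence and assigns it the colour opposite to that of their product.

Let $X\subseteq\Nat$ be infinite. We fix a regular sequence $(x_j)$ in $X$, with limits $\alpha$ and $\omega$. By a diagonal argument we may assume that
\[
s_k(m):=\lim_jf_k(mx_j)
\]
exists for all $k,m\in\Nat$. We abbreviate $s_k(1)$ to $s_k$. From now on $x<y<z$ denote terms of this sequence, and limits in these variables are taken along it. By Proposition~\ref{prop:slow}(a), for fixed $m$ and $x$,
\begin{equation}\label{eq:shift}
\lim_yf_k(m(x+y))=s_k(m),
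\end{equation}
and
\begin{equation}\label{eq:dilate}
s_k(m)=(-1)^qs_k(m')\qquad\mbox{whenever }a(m)-a(m')=2^kq,\ q\in\Z.
\end{equation}

The simplest case does not involve sums.

\begin{lemma}\label{lem:easy}
If $4\nmid\alpha$, then $c(xy)\neq c(xyz)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:prod}, $a(xy)$ is even and not divisible by $8$, and $a(xyz)$ is not divisible by $4$. Also, $a(xyz)$ is divisible by $3$, since the numbers $a(x_j)$ are congruent modulo $3$. So (C5) applies to both products, and $c(xy)=\eps(2\alpha)\neq\eps(3\alpha)=c(xyz)$.
\end{proof}

\subsection{Flat sequences}

\begin{proposition}\label{prop:flat}
If the sequence is flat and $4\mid\alpha$, then $c(x+y)\neq c(xy)$ for some $x<y$.
\end{proposition}

\begin{proof}
Here $\alpha$ is a non-negative integer, $a(x+y)=\alpha+1$ and $a(xy)=2\alpha$. Three cases can be read off the definition of $c$.
\begin{itemize}
\item If $\alpha=0$, then $c(x+y)=\eps(1)=0$ by (C5), and $c(xy)=1$ by (C1).
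\item If $\alpha\equiv4\pmod{12}$, then $c(x+y)=1$ by (C1), and $c(xy)=0$ by (C2).
\item If $\alpha\equiv8\pmod{12}$, then $c(x+y)=\eps(\alpha+1)=0$ by (C5), and $c(xy)=1$ by (C1).
\end{itemize}
It remains to treat the case in which $\alpha$ is a positive multiple of $12$. Let $k=v(2\alpha)$. By (C4) and (C3),
\[
c(x+y)=1-D\big(2\alpha,\,2\lambda(x+y),\,2^\alpha(x+y)\big),\qquad c(xy)=D\big(2\alpha,\,\lambda(x)+\lambda(y),\,xy\big).
\]
So it is enough to find $x<y$ with
\begin{equation}\label{eq:flatgoal}
T_k\Big(f_k(2^\alpha(x+y)),\,\frac{2\lambda(x+y)}{\odd(\alpha)}\Big)=T_k\Big(f_k(xy),\,\frac{\lambda(x)+\lambda(y)}{\odd(\alpha)}\Big).
\end{equation}

Fix $x$ and let $y\to\infty$. By~\eqref{eq:shift} and~\eqref{eq:dilate}, the first arguments on the two sides of~\eqref{eq:flatgoal} both tend to $s:=s_k(2^\alpha)$. Since $\odd(x+y)=(\odd(x)+\odd(y))/2$, the second arguments tend to
\[
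\rho_+=\frac{2\lambda\big((\odd(x)+\omega)/2\big)}{\odd(\alpha)}\qquad\mbox{and}\qquad\rho_\times=\frac{\lambda(x)+\lambda(\omega)}{\odd(\alpha)},
\]
respectively. Put $\rho_0=2\lambda(\omega)/\odd(\alpha)$ and $e=v(\odd(x)-\omega)\geq3$. The terms of a flat sequence have distinct odd parts. So $e$ is finite for all but at most one $x$, and it tends to infinity with $x$. As $(\odd(x)+\omega)/2-\omega$ has valuation $e-1\geq2$, formula~\eqref{eq:log} gives
\[
v(\rho_+-\rho_0)=1+(e-1)-2=e-2=v(\rho_\times-\rho_0).
\]
Neither $s$ nor $\rho_0$ depends on $x$. We can therefore choose $x$ so that Lemma~\ref{lem:threshold}(ii) applies with $d=e-2$. Then~\eqref{eq:flatgoal} holds for all sufficiently large $y$.
\end{proof}

\subsection{Steep sequences}

We begin with the case for which the functions $f_k$ were introduced.

\begin{proposition}\label{prop:zero}
Suppose that the sequence is steep, that $24\mid a(x_j)$ for all $j$, and that $\alpha=0$. Then $c(x+y)\neq c(xy)$ for some $x<y$.
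\end{proposition}

\begin{proof}
The integers $v(a(x_j))$ tend to infinity. By Proposition~\ref{prop:slow}(b) we can fix $x$ such that $k=v(a(x))$ satisfies $|s_k|>4^{-k}$. For large $y$ we have $2^{k+2}\mid a(y)$. Then $a(x+y)=a(x)$ and $a(xy)=a(x)+a(y)$ are positive multiples of $24$ with valuation $k$ and with the same value of $\eps$. Thus (C3) applies to both $x+y$ and $xy$, with the same $k$.

By~\eqref{eq:shift}, $f_k(x+y)\to s_k$ as $y\to\infty$. Since $a(x)$ is an odd multiple of $2^k$, \eqref{eq:dilate} gives $f_k(xy)\to-s_k$. By Lemma~\ref{lem:threshold}(i), the two values of $T_k$ differ for large $y$, and hence so do the colours.
\end{proof}

When $\alpha\neq0$ we want the opposite behaviour: the values of $\eps$ should differ and those of $T_k$ should agree.

\begin{proposition}\label{prop:nonzero}
Suppose that the sequence is steep, that $24\mid a(x_j)$ for all $j$, and that $\alpha\neq0$. Then $c(x+z)\neq c(xyz)$ for some $x<y<z$.
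\end{proposition}

\begin{proof}
Let $k=v(\alpha)$. By~\eqref{eq:sum} and~\eqref{eq:prod}, $a(x+z)$ and $a(xyz)$ are positive multiples of $24$ with valuation $k$, and
\[
\eps(a(x+z))=\eps(\alpha)\neq\eps(3\alpha)=\eps(a(xyz)).
\]
For $n$ with $v(a(n))=k$ write $\rho(n)=\lambda(n)/\odd(a(n))=2^k\lambda(n)/a(n)$. By (C3) it is enough to arrange that
\begin{equation}\label{eq:steepgoal}
T_k\big(f_k(x+z),\rho(x+z)\big)=T_k\big(f_k(xyz),\rho(xyz)\big).
\end{equation}
We have $2^{k+1}\mid a(xy)$. So by~\eqref{eq:shift} and~\eqref{eq:dilate}, for fixed $x$ and $y$, both $f_k(x+z)$ and $f_k(xyz)$ tend to $s_k$ as $z\to\infty$. Note also that $\rho(x_j)$ tends to $\rho_0:=2^k\lambda(\omega)/\alpha$.

Suppose first that $\rho(x_j)=\rho_0$ for all large $j$. By Lemma~\ref{lem:powers} these terms are powers of one integer, so $s_k=-1$ by Proposition~\ref{prop:slow}(c). By Lemma~\ref{lem:threshold}(i), both sides of~\eqref{eq:steepgoal} are $0$ for large $z$.

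Otherwise we can fix $x$ such that $d=v(\rho(x)-\rho_0)$ is finite and is large enough for Lemma~\ref{lem:threshold}(ii), applied to $s_k$ and $\rho_0$. Since
\[
\odd(x+z)=\odd(x)+2^{a(z)-a(x)}\odd(z)\to\odd(x),
\]
we have $\rho(x+z)\to\rho(x)$ as $z\to\infty$. As $y$ and $z$ tend to infinity, $\rho(xyz)$ tends to
\[
\rho'=\frac{2^k(\lambda(x)+2\lambda(\omega))}{a(x)+2\alpha}=\rho_0+\frac{a(x)}{a(x)+2\alpha}\,(\rho(x)-\rho_0).
\]
The last fraction is a unit of $\Z_2$, since its numerator and denominator both have valuation $k$. Hence $v(\rho'-\rho_0)=d=v(\rho(x)-\rho_0)$. By the choice of $d$, \eqref{eq:steepgoal} holds when $y$ is sufficiently large and $z$ is sufficiently large in terms of $y$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a $2$-colouring of $\Nat$ for which no infinite set $X\subseteq\Nat$ makes
\[
\FS^{=2}(X)\cup\FP^{=2}(X)\cup\FP^{=3}(X)
\]
monochromatic.
\end{theorem}

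\begin{proof}
We use the colouring $c$ and the sequence $(x_j)$ in $X$ fixed above. By Lemma~\ref{lem:easy} and Proposition~\ref{prop:flat}, we may assume that the sequence is steep and that $4\mid\alpha$. The common residue $r$ of the numbers $a(x_j)$ modulo $24$ is then a multiple of $4$.

If $r\in\{4,12,20\}$, then $v(\alpha)=2$. Rule (C5) applies to both $x+y$ and $xyz$, and gives $c(x+y)=\eps(\alpha)\neq\eps(3\alpha)=c(xyz)$.

If $r\in\{8,16\}$, then one of $a(x+y)$ and $a(xy)$ is congruent to $8$ and the other to $16$ modulo $24$. So $c(x+y)\neq c(xy)$ by (C1) and (C2).

The case $r=0$ is covered by Propositions~\ref{prop:zero} and~\ref{prop:nonzero}.
\end{proof}

\begin{corollary}\label{cor:bounded}
For every $n\geq3$, the least number of colours in a colouring of $\Nat$ for which no infinite $X$ makes $\FS^{\leq n}(X)\cup\FP^{\leq n}(X)$ monochromatic is two.
\end{corollary}

\section{Other lengths of products}\label{sec:other}

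The same tools give $2$-colourings for patterns that need not contain any short products.

\begin{theorem}\label{thm:other}
Let $2\leq\ell_1<\ell_2$ be integers with $v(\ell_1)=v(\ell_2)$. There is a $2$-colouring of $\Nat$ for which no infinite set $X\subseteq\Nat$ makes $\FS^{=2}(X)\cup\FP^{=\ell_1}(X)\cup\FP^{=\ell_2}(X)$ monochromatic.
\end{theorem}

\begin{proof}
Choose $e\geq2$ with $\odd(\ell_1)\not\equiv\odd(\ell_2)\pmod{2^e}$. Multiplication by the unit $\ell_2/\ell_1$ permutes the odd residues modulo $2^e$ in cycles whose common length is a power of $2$ greater than $1$. Colouring each cycle alternately, we get a function $\eps^*:\Z_2\setminus\{0\}\to\{0,1\}$ such that $\eps^*(b)$ depends only on $\odd(b)$ modulo $2^e$, and $\eps^*(\ell_1b)\neq\eps^*(\ell_2b)$ for all $b$. For $n\in\Nat$ and $a=a(n)$ define
\[
c^*(n):=\begin{cases}
1-\eps^*(1)&\mbox{if }a=0,\\
\eps^*(a)&\mbox{if $a$ is odd},\\
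\eps^*(a)+T_k\big(f_k(n),\lambda(n)/\odd(a)\big)\bmod2&\mbox{if $a>0$ and }k=v(a)\geq1.
\end{cases}
\]
Given an infinite $X$, fix $(x_j)$, $\alpha$, $\omega$ and $s_k(m)$ as in Section~\ref{sec:main}.

\medskip
{\em Case 1: $\alpha=0$.} If the sequence is flat, all products have colour $1-\eps^*(1)$ and all pairwise sums have colour $\eps^*(1)$. If it is steep, use Proposition~\ref{prop:slow}(b) to fix $x$ such that $k=v(a(x))\geq1$ and $|s_k|>4^{-k}$. Let $m$ be the product of $x$ and $\ell_1-2$ later terms whose values of $a$ are divisible by $2^{k+e}$. For large $y$, the numbers $a(x+y)$ and $a(my)$ are congruent modulo $2^{k+e}$, so both have valuation $k$ and they have the same value of $\eps^*$. Moreover $f_k(x+y)\to s_k$ and $f_k(my)\to-s_k$. By Lemma~\ref{lem:threshold}(i), $c^*(x+y)\neq c^*(my)$ for large $y$.

\medskip
{\em Case 2: $\alpha\neq0$.} Let $k=v(\ell_1\alpha)=v(\ell_2\alpha)$, and let $\ell$ range over $\{\ell_1,\ell_2\}$. Discard finitely many terms so that $a(x_j)\equiv\alpha\pmod{2^{k+e}}$ for all $j$. A product $P$ of $\ell$ terms then has $v(a(P))=k$ and $\eps^*(a(P))=\eps^*(\ell\alpha)$. If $k=0$ we are done. If $k\geq1$, it suffices to find one product of each length at which the term $T_k$ in the definition of $c^*$ takes the same value.

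If $m$ is a product of $\ell-1$ terms, then $a(m)\equiv(\ell-1)\alpha\pmod{2^{k+1}}$. This residue is the same for both values of $\ell$, because $v(\ell_2-\ell_1)>v(\ell_1)$. By~\eqref{eq:dilate}, $s:=s_k(m)$ is therefore independent of $\ell$ and $m$. Put
\[
\rho_0=2^k\lambda(\omega)/\alpha\in\Z_2,\qquad\delta(x)=\lambda(x)-a(x)\lambda(\omega)/\alpha .
\]
Then $\delta(x_j)\to0$ in the $2$-adic metric. If $\delta(x_j)=0$ for all large $j$, then by Lemma~\ref{lem:powers} these terms are powers of one integer. Taking $m$ to be a product of such terms, we get $s=-1$ from Proposition~\ref{prop:slow}(c). So $T_k$ vanishes at every product whose last factor is sufficiently large in terms of the others.

Otherwise fix $x$ such that $d=v(\delta(x))$ is finite and is large enough for Lemma~\ref{lem:threshold}(ii), applied to $s$ and $\rho_0$. Let $P$ be the product of $x$ and $\ell-1$ later terms. As the later terms tend to infinity, $\lambda(P)/\odd(a(P))$ tends to
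\[
\frac{2^k(\lambda(x)+(\ell-1)\lambda(\omega))}{a(x)+(\ell-1)\alpha}=\rho_0+\frac{2^k\delta(x)}{a(x)+(\ell-1)\alpha}.
\]
The last summand has valuation $d$ for both values of $\ell$. Also $f_k(P)\to s$ as the last factor tends to infinity with the others fixed. Choosing the later factors in turn and sufficiently large, we obtain the required two products from Lemma~\ref{lem:threshold}(ii).
\end{proof}

\section{Conclusion and further questions}\label{sec:conclusion}

Table~\ref{table:results} sets the new colourings beside the earlier ones. Each row gives a pattern and a number of colours with which it can be avoided for all infinite $X$.

\begin{table}[ht]
\centering
\caption{Colourings of $\Nat$ that avoid infinite sum-product patterns.}\label{table:results}
\medskip
\begin{tabular}{l||c|c}
\hline
Pattern & Colours & Reference\\
\hline\hline
$\FS^{\leq2}\cup\FP$ & $2$ & \cite{Hin80}\\
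$\FS^{\leq2}\cup\FP^{\leq2}$ & $7$ & \cite{Hin80}\\
$\FS^{=2}\cup\FP^{=2}$ & finitely many & \cite{Hin84,HIL23,DLMMR}\\
\hline
$\FS^{=2}\cup\FP^{=2}\cup\FP^{=3}$ & $2$ & Theorem~\ref{thm:main}\\
$\FS^{\leq n}\cup\FP^{\leq n}$, $n\geq 3$ & $2$ & Corollary~\ref{cor:bounded}\\
$\FS^{=2}\cup\FP^{=\ell_1}\cup\FP^{=\ell_2}$, $2\leq\ell_1<\ell_2$, $v(\ell_1)=v(\ell_2)$ & $2$ & Theorem~\ref{thm:other}\\
\hline
\end{tabular}
\end{table}

Both of our theorems use two lengths of products, and in Theorem~\ref{thm:main} each length has its own task. Triple products are used for steep sequences, because tripling $\alpha$ changes $\eps(\alpha)$ and preserves $v(\alpha)$, so that the sum and the product are tested by the same function $f_k$. This is why the proof does not cover Erd\H{o}s's pairwise problem. Pairwise products are used for flat sequences, because the first term moves $x+y$ and $xy$ to the same side of the threshold in~\eqref{eq:flatgoal}. We do not know whether this second use can be avoided.

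\begin{question}
Is there a $2$-colouring of $\Nat$ for which no infinite $X$ makes $\FS^{=2}(X)\cup\FP^{=3}(X)$ monochromatic?
\end{question}

One may also try to replace the triple products by longer sums. In a steep sequence, a longer sum has the same limiting values of $a$, $\lambda$ and $f_k$ as a pairwise sum with the same first term. So colourings built from these data gain nothing from longer sums.

\begin{question}
Is there a $2$-colouring of $\Nat$ for which no infinite $X$ makes $\FS(X)\cup\FP^{=2}(X)$ monochromatic?
\end{question}

\end{document}
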